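\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hxi}{\hat\xi}

\begin{document}

\title[Ground state energy of the $2+2$ fermionic system]{The ground state energy of the $2+2$ fermionic system with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the ground state energy of two pairs of identical fermions with point interactions between the two species, for all mass ratios $m\in[1/5,5]$. For positive scattering length it is exactly twice the energy of the two-body bound state, so that no four-body bound state lies below the two-dimer threshold. This follows from an optimal form of an inequality of Moser and Seiringer, who obtained a lower bound for $0.58\lesssim m\lesssim 1.73$. We also exclude four-body bound states of odd parity for all mass ratios up to $13.5$.
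\end{abstract}


\maketitle

\section{Introduction}

Mixtures of two species of ultracold fermionic atoms are commonly described by interactions of zero range, whose only parameter is the scattering length. For $N$ fermions of mass $1/2$ and $M$ fermions of mass $m/2$ in three dimensions, the Hamiltonian is formally
\begin{equation}
-\sum_{i=1}^N \Delta_{x_i}-\frac1m\sum_{j=1}^M\Delta_{y_j}+g\sum_{i=1}^N\sum_{j=1}^M\delta(x_i-y_j)\,.
\end{equation}
It is made precise by the quadratic form constructed in \cite{DFT,FT}. If the scattering length is positive, two particles of different species form a dimer of energy $E_2<0$. One would like to know whether the energy of a larger system is bounded from below and, if so, whether anything larger than a dimer is bound.

Both answers depend on $m$. The $2+1$ system is stable for $m>m^*\approx 1/13.607$ and unstable for $m<m^*$ \cite{CDFMT}. Numerically, it has a three-body bound state if $1/m\gtrsim 8.17$ \cite{KM}. Rigorous results on its spectrum can be found in \cite{BMO}. The $N+1$ system was shown in \cite{MS1} to be stable, uniformly in $N$, for $m\gtrsim0.36$.

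The $2+2$ system is the smallest one that can contain two dimers. Moser and Seiringer \cite{MS2} proved that it is stable for $0.58\lesssim m\lesssim 1.73$, and numerical work \cite{EC} indicates stability in the whole range $m^*<m<1/m^*$. The lower bound on the energy in \cite{MS2} is $2E_2$ times a factor which, with the estimates given there, is about $47$ at $m=1$ and diverges at the ends of the mass window. Recently Goto \cite{Goto} proved stability for all $N$ and $M$ in the case $m=1$, and showed that the ground state energy is then $NE_2$ if $N=M$. That proof rests on spin-reflection positivity and needs the two masses to be equal.

Here we show that the ground state energy of the $2+2$ system is exactly $2E_2$ for all $1/5\le m\le 5$. The inequality of \cite{MS2} therefore holds with the best possible constant, and on a considerably larger window. As in \cite{MS2}, we first bound the term that exchanges the two pairs, and use what is left to control the two three-body exchange terms. For a sharp result none of these steps may lose anything when the two pairs are at rest relative to each other. Our main tool is a bound on the three-body terms that has this property (Lemma~\ref{lem:main}). A concavity argument shows that it has to be applied for one mass ratio only. All constants can be checked by hand.

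\section{The model}

We use the notation of \cite{MS2}. Let
\begin{equation}
h_0=p_1^2+p_2^2+\frac1m\left(k_1^2+k_2^2\right),\qquad a=\frac1{1+m}\,,\qquad b=\frac m{1+m}\,,
\end{equation}
so that $a+b=1$. Given $\mu>0$, the domain $D(F_\alpha)$ consists of the functions $\psi=\varphi+G_\mu\xi$, where $\varphi\in H^1(\R^{12})$ is antisymmetric within each species, $\xi\in H^{1/2}(\R^9)$, and
\begin{equation}
\widehat{G_\mu\xi}(p_1,p_2,k_1,k_2)=\frac1{h_0+\mu}\sum_{i,j=1}^2(-1)^{i+j}\,\hxi(p_i+k_j,p_{3-i},k_{3-j})\,.
\end{equation}
The function $\psi$ determines $\varphi$ and $\xi$. For $\alpha\in\R$ the energy is
\begin{equation}\label{F}
F_\alpha(\psi)=\int(h_0+\mu)|\hat\varphi|^2-\mu\|\psi\|_2^2+4T_\mu(\xi)+4\alpha\|\xi\|_2^2\,,
\end{equation}
where $T_\mu=\phi_0+\phi_1+\phi_2+\phi_3$ and
\begin{align}
\phi_0(\xi)&=2\pi^2b^{3/2}\int_{\R^9}|\hxi(q,p,k)|^2\sqrt{aq^2+p^2+k^2/m+\mu}\,,\\
\phi_1(\xi)&=\int_{\R^{12}}\frac{\hxi^*(p_1+k_1,p_2,k_2)\,\hxi(p_2+k_1,p_1,k_2)}{h_0+\mu}\,,\\
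\phi_2(\xi)&=\int_{\R^{12}}\frac{\hxi^*(p_1+k_1,p_2,k_2)\,\hxi(p_1+k_2,p_2,k_1)}{h_0+\mu}\,,\\
\phi_3(\xi)&=-\int_{\R^{12}}\frac{\hxi^*(p_1+k_1,p_2,k_2)\,\hxi(p_2+k_2,p_1,k_1)}{h_0+\mu}\,.
\end{align}
The form $F_\alpha$ does not depend on $\mu$, and $T_\mu$ is continuous on $H^{1/2}(\R^9)$ \cite{FT}. Positive scattering length corresponds to $\alpha<0$, and in this case the dimer energy is
\begin{equation}
E_2=-\frac{\alpha^2}{4\pi^4}\left(\frac{m+1}m\right)^3 .
\end{equation}
We write $E_4$ for the infimum of $F_\alpha(\psi)$ over normalized $\psi\in D(F_\alpha)$.

\section{Main result}

\begin{theorem}\label{thm:main}
Let $1/5\le m\le5$. For all $\mu>0$ and $\xi\in H^{1/2}(\R^9)$,
\begin{equation}\label{main}
T_\mu(\xi)\ge\sqrt{2\mu}\,\pi^2\left(\frac m{m+1}\right)^{3/2}\|\xi\|_2^2\,.
\end{equation}
There is no $m>0$ and no $\mu>0$ for which \eqref{main} holds with a larger constant.
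\end{theorem}

Theorem~1 of \cite{MS2} is \eqref{main} with an additional factor $1-\Lambda(m)-\Lambda(1/m)$ on the right side, for a certain positive function $\Lambda$, under the hypothesis that this factor is non-negative. The case $m=1$ of \eqref{main} is contained in \cite{Goto}.

\begin{corollary}\label{cor}
For $1/5\le m\le 5$,
\begin{equation}
E_4=\begin{cases}0&\alpha\ge0\,,\\[1mm] 2E_2=-\dfrac{\alpha^2}{2\pi^4}\left(\dfrac{m+1}m\right)^3&\alpha<0\,.\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{F} and \eqref{main},
\[
F_\alpha(\psi)\ge-\mu\|\psi\|_2^2+4\left(\sqrt{2\mu}\,\pi^2b^{3/2}+\alpha\right)\|\xi\|_2^2\,.
\]
For $\alpha\ge0$ we let $\mu\to0$ to get $E_4\ge0$, and functions with $\xi=0$ show that $E_4\le 0$. For $\alpha<0$ the bracket vanishes at $\mu=-2E_2$, so $E_4\ge2E_2$. If $\mu<-2E_2$, the last assertion of Theorem~\ref{thm:main} provides a $\xi$ with $T_\mu(\xi)+\alpha\|\xi\|_2^2<0$. The trial state $G_\mu\xi$ then gives $E_4<-\mu$.
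\end{proof}

The proof shows that the masses for which \eqref{main} holds form an interval that is invariant under $m\mapsto1/m$. We do not determine its endpoints, and the number $5$ is a limitation of our estimates. For $m^*<m\le1$, let $E_3\le E_2$ be the ground state energy of the two heavy fermions and one light particle. We expect that $E_4=\min\{2E_2,E_3\}$ for all such $m$. According to the computations in \cite{MKSP}, $E_3$ falls below $2E_2$ at $1/m\approx12.7$, so this should be the point where \eqref{main} fails.

For $m<1/5$ we can prove the expected lower bound only for states of odd parity, i.e., for those $\psi$ that change sign when all positions are reflected through the center of mass.

\begin{theorem}\label{thm:odd}
Let $1/13.5\le m\le1$ and $\alpha<0$. If $\psi\in D(F_\alpha)$ has odd parity, then $F_\alpha(\psi)\ge E_3\|\psi\|_2^2$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, up to two elementary inequalities that are verified in Section~\ref{sec:R}. The short proof of Theorem~\ref{thm:odd} is given in Section~\ref{sec:odd}.

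\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By continuity of $T_\mu$, it suffices to consider bounded, compactly supported $\hxi$. The functions $f$ and $g$ below are always bounded and of compact support.

\subsection{Separation of the center of mass}

For $K\in\R^3$ let
\[
f_K(p,k)=\hxi\left(\tfrac12K-p-k,\ p+\tfrac a2K,\ k+\tfrac b2K\right),\qquad 2\kappa(K)^2=b\mu+\tfrac12abK^2 .
\]
Taking the total momentum $K$ as an integration variable, we find
\begin{equation}\label{fiber}
T_\mu(\xi)=2\pi^2b\int t^{a,\kappa(K)}(f_K)\,dK\,,
\end{equation}
where $t^{a,\kappa}=t_0+t_1+t_2+t_3$ is defined as follows. Put
\begin{align*}
S&=\sqrt{2\kappa^2+ab(p+k)^2+bp^2+ak^2}\,,\\
H&=2\kappa^2+b(p_1^2+p_2^2)+a(k_1^2+k_2^2)\,,
\end{align*}
and $d\Omega=(2\pi^2)^{-1}\delta(p_1+p_2+k_1+k_2)\,dp_1\,dp_2\,dk_1\,dk_2$. Then
\begin{align*}
t_0(f)&=\int S\,|f(p,k)|^2\,dp\,dk\,,&
t_1(f)&=\int\frac{f^*(p_2,k_2)f(p_1,k_2)}H\,d\Omega\,,\\
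t_2(f)&=\int\frac{f^*(p_2,k_2)f(p_2,k_1)}H\,d\Omega\,,&
t_3(f)&=-\int\frac{f^*(p_2,k_2)f(p_1,k_1)}H\,d\Omega\,.
\end{align*}
Since $\kappa(K)\ge\sqrt{b\mu/2}$, the bound \eqref{main} follows from $t^{a,\kappa}(f)\ge\kappa\|f\|_2^2$. By scaling we may take $\kappa=1$, and we do so from now on. Writing $t^a=t^{a,1}$, we have to show that
\begin{equation}\label{goal}
t^a(f)\ge\|f\|_2^2\qquad\text{for }\ 1/6\le a\le5/6\,.
\end{equation}

\subsection{Concavity in the mass}

Concavity of the energy in the inverse masses is a familiar tool for Coulomb systems (see, e.g., \cite{Richard}). It survives the renormalization of the point interaction, provided that the reduced mass is kept fixed.

\begin{lemma}\label{lem:conc}
For fixed $f$, the function $a\mapsto t^a(f)$ is concave on $(0,1)$.
\end{lemma}

\begin{proof}
Let $w=\sum_{i,j}(-1)^{i+j}f(p_i,k_j)$ and $B_\ell=\{p_1^2+p_2^2+k_1^2+k_2^2<\ell^2\}$. For large $\ell$, permutation symmetry gives
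\[
\frac14\int_{B_\ell}\frac{|w|^2}H\,d\Omega=\int_{B_\ell}\frac{|f(p_2,k_2)|^2}H\,d\Omega-t_1(f)-t_2(f)-t_3(f)\,.
\]
Fix $(p_2,k_2)=(p,k)$ and use $z=(k_1-p_1)/2$ as the remaining variable. Then $H=(z-\frac12(a-b)(p+k))^2+S^2$, and $z$ runs over a ball around the origin whose radius $\rho_\ell(p,k)$ does not depend on $a$. The integral of $1/H$ over this ball is $4\pi\rho_\ell-2\pi^2S+o(1)$ as $\ell\to\infty$, uniformly on the support of $f$. Hence
\[
t^a(f)=\lim_{\ell\to\infty}\left(\frac2\pi\int\rho_\ell\,|f|^2\,dp\,dk-\frac14\int_{B_\ell}\frac{|w|^2}H\,d\Omega\right).
\]
Since $H$ is positive and affine in $a$, this is a limit of concave functions.
\end{proof}

Interchanging $p$ and $k$ turns $t^a$ into $t^{1-a}$. It is therefore enough to prove \eqref{goal} for $a=5/6$.

\subsection{Bound on $\phi_3$}

We shall use the convolution formula
\begin{equation}\label{conv}
\frac1{2\pi^2}\int_{\R^3}\frac{dz}{((z-x)^2+A^2)((z-y)^2+B^2)}=\int_{A+B}^\infty\frac{d\sigma}{\sigma^2+(x-y)^2}
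\end{equation}
for $A>0$ and $B\ge0$, which is obtained by taking the Fourier transform of a product of two Yukawa potentials.

Let $P=p+k$ and $u=ak-bp$. In these variables $S^2=2+2abP^2+u^2$ and
\begin{equation}\label{t3}
t_3(f)=-\frac1{2\pi^2}\int\frac{f^*(P,u)f(-P,u')}{2+2abP^2+u^2+u'^2}\,dP\,du\,du'\,.
\end{equation}
As in \cite[Sec.~4.1]{MS2} we apply the Schur test, but our test function is the dimer wave function $(1+u^2)^{-1}$ for every $P$. By \eqref{conv},
\[
t_3(f)\ge-\int\frac{1+u^2}{1+S}\,|f|^2\,dP\,du\,,
\]
and therefore
\begin{equation}\label{bd3}
t_0(f)+t_3(f)-\|f\|_2^2\ge2ab\int\frac{P^2}{1+S}\,|f|^2\,dp\,dk\,.
\end{equation}

\subsection{Bound on $\phi_1$ and $\phi_2$}

For $0<c<1$ and $\nu>0$ let
\begin{equation}
X_{c,\nu}(g)=\frac1{2\pi^2}\int_{\R^6}\frac{g^*(s)g(s')}{\nu^2+s^2+s'^2+2c\,s\cdot s'}\,ds\,ds'\,.
\end{equation}
The form $t_1$ acts at fixed $k$. In the variable $s=p+ak/(1+a)$ it equals $X_{c,\nu}$ with $c=a$, and with $v=-k/(1+a)$ we have
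\begin{equation}\label{var}
\nu^2=2+2c(1+c)v^2\,,\qquad S^2=\nu^2+(1-c^2)s^2\,,\qquad P=s-v\,.
\end{equation}
Likewise $t_2$ acts at fixed $p$, and the same statements hold with $c=b$, $s=k+bp/(1+b)$ and $v=-p/(1+b)$.

The negative part of $X_{c,\nu}$ lives on the functions that are odd in $s$. The weight in \eqref{bd3}, however, vanishes at $s=v$ and not at $s=0$. We thus need a lower bound on $X_{c,\nu}$ that vanishes quadratically at an arbitrary prescribed point.

To state it, let $\nu>0$, $v\in\R^3\setminus\{0\}$ and $\gamma\ge|v|$ be arbitrary, let $S=\sqrt{\nu^2+(1-c^2)s^2}$, and put
\begin{equation}
\Pi_r(\sigma)=\left((S+\sigma)^2+(c|s|-r)^2\right)\left((S+\sigma)^2+(c|s|+r)^2\right).
\end{equation}
If $\gamma>|v|$ and $0\le\sigma\le\gamma$, define $\tau=\tau(\sigma)$ and $\theta=\theta(\sigma)$ in $[0,1]$ by
\begin{equation}\label{tau}
\sigma^2=(1-\tau)(\gamma^2+\tau v^2)\,,\qquad\theta=\frac{\tau(\gamma^2-v^2)}{\gamma^2-v^2+2\tau v^2}\,.
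\end{equation}
If $\gamma=|v|$ or $\sigma>\gamma$, set $\tau=\theta=0$. Finally, let
\begin{equation}\label{R}
R(s)=\int_0^\infty\left(\frac1{\Pi_{|v|}(\sigma)}-\frac{\theta}{\Pi_{\tau|v|}(\sigma)}\right)d\sigma\,.
\end{equation}
This is a radial function of $s$, and the proof below shows that it is positive.

\begin{lemma}\label{lem:main}
With these definitions,
\begin{equation}
X_{c,\nu}(g)\ge-c\int(s^2+\gamma^2)\,R(s)\,|s-v|^2\,|g(s)|^2\,ds\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the operator with kernel
\[
\mathcal K(s,s')=\frac1{2\pi^2}\,\frac1{\nu^2+s^2+s'^2-2c\,s\cdot s'}=\frac1{2\pi^2}\,\frac1{(s'-cs)^2+S^2}\,.
\]
It is non-negative, being a superposition of the positive definite kernels $e^{-t(s^2+s'^2)}e^{2ct\,s\cdot s'}$. If $g_\pm$ denote the even and odd parts of $g$, then, as in \cite[Lemma~3]{MS1},
\[
X_{c,\nu}(g)=\langle g_+,\mathcal Kg_+\rangle-\langle g_-,\mathcal Kg_-\rangle\ge-\langle g_-,\mathcal Kg_-\rangle\,.
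\]
Let
\[
W(s)=\frac12\left(\frac1{|s-v|^2}+\frac1{|s+v|^2}\right)=\frac{s^2+v^2}{(s^2+v^2)^2-4(s\cdot v)^2}\,.
\]
By the Cauchy--Schwarz inequality,
\[
\frac{|g_-(s)|^2}{W(s)}\le\frac12\left(|s-v|^2|g(s)|^2+|s+v|^2|g(-s)|^2\right).
\]
It thus suffices to show that, for odd $g$,
\begin{equation}\label{odd}
\langle g,\mathcal Kg\rangle\le c\int(s^2+\gamma^2)\,\frac{R(s)}{W(s)}\,|g(s)|^2\,ds\,.
\end{equation}

\emph{Step 1: Schur test on a half-space.} Choose an orthonormal basis $e_1,e_2,e_3$ with $e_3=v/|v|$. Both sides of \eqref{odd} are invariant under the three coordinate reflections, so we may assume that $g$ has a definite parity under each of them. Being odd, $g$ then changes sign under at least one, say $s\mapsto\bar s=s-2(e\cdot s)e$ with $e\in\{e_1,e_2,e_3\}$. On such functions $\mathcal K$ acts in the half-space $\{e\cdot s>0\}$ with the symmetric, pointwise positive kernel $\mathcal K(s,s')-\mathcal K(s,\bar s')$. We apply the Schur test with
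\[
\omega_e(s)=\frac{(e\cdot s)\,W(s)}{s^2+\gamma^2}\,.
\]
It yields \eqref{odd} once we know that
\begin{equation}\label{schur}
(\mathcal K\omega_e)(s)\le c\,(e\cdot s)\,R(s)\qquad\text{for }e\cdot s>0\,.
\end{equation}

\emph{Step 2: Reduction to the axis.} Let $n=s/|s|$ and $n'=s'/|s'|$. At fixed $|s|$ and $|s'|$, the functions $\mathcal K(s,s')$ and $W(s')$ are power series in $n\cdot n'$ and $(e_3\cdot n')^2$, respectively, with non-negative coefficients. The angular integral in $\mathcal K\omega_e$ is therefore a combination, with non-negative coefficients, of the integrals
\[
I_{jl}(n,e)=\int_{\mathbb S^2}(n\cdot n')^{2j+1}(e\cdot n')(e_3\cdot n')^{2l}\,dn'\,.
\]
By Wick's rule, $I_{jl}$ is a positive constant times a sum over the pairings of the $2j+2l+2$ unit vectors $n,\dots,n,e,e_3,\dots,e_3$. Each pairing contributes the product of the corresponding scalar products.

Every non-zero product contains a factor $e\cdot n$. For $e\perp e_3$ this is clear, and for $e=e_3$ it holds because $n$ occurs an odd number of times. The other factors have modulus at most one. Hence $I_{jl}(n,e)\le(e\cdot n)I_{jl}(e_3,e_3)$ for $e\cdot n>0$, and
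\begin{equation}\label{axis}
(\mathcal K\omega_e)(s)\le(e\cdot n)\,(\mathcal K\omega_{e_3})(|s|e_3)\,.
\end{equation}

\emph{Step 3: Evaluation on the axis.} The function $2|v|\,\omega_{e_3}$ is the odd part of
\[
\frac{2v\cdot s}{(s^2+\gamma^2)|s-v|^2}=\frac1{|s-v|^2}-\frac1{s^2+\gamma^2}-\int_0^1\frac{(\gamma^2-v^2)\,d\tau}{((s-\tau v)^2+\sigma_\tau^2)^2}\,,
\]
where $\sigma_\tau^2=(1-\tau)(\gamma^2+\tau v^2)$. The middle term is even and does not contribute. By \eqref{conv} and its derivative with respect to $B$, the operator $\mathcal K$ maps the other two terms to
\[
\int_0^\infty\frac{d\sigma}{(S+\sigma)^2+(cs-v)^2}-\int_0^1\frac{(\gamma^2-v^2)\,d\tau}{2\sigma_\tau\left((S+\sigma_\tau)^2+(cs-\tau v)^2\right)}\,.
\]
At $s=|s|e_3$, the odd part of $((S+\sigma)^2+(cs-\tau v)^2)^{-1}$ equals $2c\tau|v||s|/\Pi_{\tau|v|}(\sigma)$. In the second integral we change variables from $\tau$ to $\sigma=\sigma_\tau$, using $2\sigma\,d\sigma=-(\gamma^2-v^2+2\tau v^2)\,d\tau$. The result is $(\mathcal K\omega_{e_3})(|s|e_3)=c|s|R(s)$. Together with \eqref{axis} this proves \eqref{schur}.
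\end{proof}

\subsection{Combining the bounds}

The following estimates are proved in Section~\ref{sec:R}.

\begin{lemma}\label{lem:R}
Let $\nu^2=2+2c(1+c)v^2$ and $\Phi=(1+S)(s^2+\gamma^2)R(s)$.
\begin{itemize}
\item[(i)] If $c=1/6$ and $\gamma=|v|$, then $\Phi\le3/8$.
\item[(ii)] If $c=5/6$ and $\gamma=\nu$, then $\Phi\le31/120$.
\end{itemize}
\end{lemma}

Let $a=5/6$ and $b=1/6$. We use Lemma~\ref{lem:main} and \eqref{var}, with (ii) for $t_1$ and (i) for $t_2$. Adding \eqref{bd3} gives
\[
t^{5/6}(f)-\|f\|_2^2\ge\left(\frac5{18}-\frac56\cdot\frac{31}{120}-\frac16\cdot\frac38\right)\int\frac{P^2}{1+S}\,|f|^2\,dp\,dk=0\,.
\]
By Lemma~\ref{lem:conc} this proves \eqref{goal}, and hence \eqref{main}.

\subsection{Optimality of the constant}

Let $0<a<1$ be arbitrary. In the variables of \eqref{t3}, take
\[
f(P,u)=\epsilon^{-3/2}g(P/\epsilon)\,\frac{\chi(u)}{1+u^2}\,,\qquad\chi(u)=\left(1-\delta\ln(1+u^2)\right)_+,
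\]
with $g$ real, even and normalized. For fixed $\delta$, both $t_1(f)$ and $t_2(f)$ are $O(\epsilon^3)$. Since $S-1=(1+u^2)/(1+S)$ at $P=0$, it follows from \eqref{conv} that
\[
\lim_{\epsilon\to0}\left(t^a(f)-\|f\|_2^2\right)=\frac1{4\pi^2}\int\frac{(\chi(u)-\chi(u'))^2\,du\,du'}{(1+u^2)(1+u'^2)(2+u^2+u'^2)}\,.
\]
The right side is bounded by a constant times
\[
\delta^2\int_0^{e^{1/(2\delta)}}dr\int_r^\infty\frac{dr'}{1+r'^2}\,\ln^2\frac{1+r'^2}{1+r^2}=O(\delta)\,,
\]
because the inner integral is $O((1+r)^{-1})$. The norm of $f$ stays bounded away from zero as $\delta\to0$. Thus $\inf_f t^a(f)/\|f\|_2^2\le1$.

In \eqref{fiber} we now take for $f_K$ such a function, rescaled to $\kappa=\kappa(0)$, times a function of $K$ that concentrates at $K=0$. This shows that the constant in \eqref{main} cannot be increased, and completes the proof of Theorem~\ref{thm:main}.\hfill\qed

\section{Bounds on $R$}\label{sec:R}

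In this section we prove Lemma~\ref{lem:R}. We write $s$ and $v$ for $|s|$ and $|v|$, and $\Sigma=S+\sigma$. Decimal numbers stand for the corresponding exact fractions.

\subsection{The case $c=1/6$}

Here $\theta=0$ and $\Pi_v\ge\Sigma^2(\Sigma^2+2y)$ with $y=v^2+s^2/36$. Hence
\[
R\le R_0(y):=\int_S^\infty\frac{d\Sigma}{\Sigma^2(\Sigma^2+2y)}=\frac1S\int_0^1\frac{r^2\,dr}{S^2+2yr^2}\,.
\]
We fix $S\ge\sqrt2$ and show that $(1+S)(s^2+v^2)\le\frac38R_0(y)^{-1}$. The point $(s^2,v^2)$ lies on the segment $\frac{35}{36}s^2+\frac7{18}v^2=S^2-2$. The function $1/R_0$ is a harmonic mean of positive affine functions of $y$, and is therefore concave. So only the two endpoints of the segment need to be checked.

At $v=0$ we use Jensen's inequality in the variable $r^2$, which gives $R_0\le S^{-1}(3S^2+2y)^{-1}$. With $x=1/S$,
\[
(1+S)s^2R_0\le\frac{36(1+x)(1-2x^2)}{107-4x^2}\,.
\]
This is at most $3/8$ if $11-96x+188x^2+192x^3\ge0$. We use
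\begin{equation}\label{cube}
x^3\ge2x_0x^2-x_0^2x\qquad(x\ge0)
\end{equation}
with $x_0=1/5$. The cubic is then at least $11-104x+264x^2$, which is positive.

At $s=0$ we have
\[
(1+S)v^2R_0=\frac{1+S}{2S}\left(1-\frac{\arctan w}w\right),\qquad w^2=\frac{36}7\left(1-\frac2{S^2}\right).
\]
If $S\ge2$, we use $w<2.27$, so that $w^{-1}\arctan w>1/2$ and the expression is at most $3/8$. If $S\le2$, then $w<\sqrt3$, so that $w^{-1}\arctan w>3/5$ and the expression is at most $(1+2^{-1/2})/5<3/8$. This proves (i).

\subsection{The case $c=5/6$}

We measure all momenta in units of $\nu$ and put $\epsilon=1/\nu\in(0,2^{-1/2})$ and $M=\sqrt{1+s^2}$. Then $\gamma=1$ and
\begin{equation}
v^2=\tfrac{18}{55}(1-2\epsilon^2)\,,\qquad36S^2=25+11M^2\,,\qquad\Phi=(\epsilon+S)M^2R\,.
\end{equation}
Note that $1\le S\le M$ and $S^2+c^2s^2=M^2$.

\emph{Step 1: Replacing $\Pi_r$ by $\Pi_0$.} Let $E=\Sigma^2+c^2s^2\ge M^2$. Then
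\[
\Pi_r=E^2+2r^2(\Sigma^2-c^2s^2)+r^4 .
\]
With $\delta=2v^2(c^2s^2-\Sigma^2)_+/E^2$ we thus have $\Pi_{r'}\ge\Pi_r-\delta E^2$ for $0\le r\le r'\le v$. In particular $\Pi_{r'}\ge(1-\delta)E^2$. Since $c^2s^2-S^2=(7M^2-25)/18$ and $7M^2-25\le0.49M^4$, we have $\delta<1/55$. Therefore
\[
\frac1{\Pi_v}-\frac\theta{\Pi_{\tau v}}=\frac{1-\theta}{\Pi_v}+\theta\,\frac{\Pi_{\tau v}-\Pi_v}{\Pi_v\Pi_{\tau v}}\le\frac{1-\theta+\delta(1-\delta)^{-2}}{E^2}\le\frac{1-\theta+1.04\,\delta}{E^2}\,.
\]
To bound the contribution of $\delta$ we use
\[
\int_S^\infty(c^2s^2-\Sigma^2)_+\,d\Sigma\le\frac{(c^2s^2-S^2)_+^2}{4S}\,,
\]
as well as $(1+\epsilon)(1-2\epsilon^2)\le9/8$ and $(7M^2-25)_+^2\le2.04M^6$. In the last inequality the ratio of the two sides is largest at $M^2=75/7$. The contribution of $\delta$ to $\Phi$ is thus at most
\[
1.04\cdot2v^2(1+\epsilon)\,\frac{(7M^2-25)_+^2}{1296\,M^6}\le1.04\cdot\frac{36}{55}\cdot\frac98\cdot\frac{2.04}{1296}<0.0013\,.
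\]
By \eqref{tau}, $\tau\ge(1-\sigma^2)_+$ and $\theta\ge\zeta\tau$, where
\[
\zeta=\frac{1-v^2}{1+v^2}=\frac{37+36\epsilon^2}{73-36\epsilon^2}\,.
\]
Since $0.257+0.0013<31/120$, it remains to show that
\begin{equation}\label{Phi0}
\Phi_0:=(\epsilon+S)M^2\int_0^\infty\frac{n(\sigma)}{E^2}\,d\sigma\le0.257\,,\qquad n(\sigma)=1-\zeta(1-\sigma^2)_+\,.
\end{equation}

\emph{Step 2: The integral.} Let $L=(2M+3S)/5$ and $\lambda=M^2/L$. With $\rho=\sqrt E$ one computes
\[
-\frac d{d\Sigma}\,\frac5{3\rho^2(2\rho+3\Sigma)}=\frac1{E^2}\left(1+\frac{(\rho-\Sigma)^2}{(2\rho+3\Sigma)^2}\right).
\]
Consequently, with $\tilde E=M^2(1+\sigma/\lambda)^2$,
\begin{equation}\label{mass}
\int_0^\infty\frac{d\sigma}{E^2}\le\frac1{3M^2L}=\int_0^\infty\frac{d\sigma}{\tilde E^2}\,.
\end{equation}
For $s=0$ we have $E=\tilde E$. For $s>0$ we have $S<L<M$, so that
\[
E-\tilde E=2(S-L)\sigma+(1-L^2/M^2)\sigma^2
\]
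changes sign exactly once, from negative to positive, at some $\sigma_0>0$. As $n$ is non-decreasing, $(n(\sigma)-n(\sigma_0))(\tilde E^{-2}-E^{-2})\ge0$. By \eqref{mass} and $n(\sigma_0)\ge0$, we can therefore replace $E$ by $\tilde E$ in \eqref{Phi0} for an upper bound. The resulting integral is elementary, and we get
\[
\Phi_0\le\frac{\epsilon+S}{3L}\left(1-\zeta\,\frac{2\lambda+1}{(\lambda+1)^2}\right).
\]
Put
\[
x=\frac1S\in(0,1]\,,\qquad Q=\frac{x(\lambda+1)^2}{2\lambda+1}\,,\qquad D=S-0.771\,L\,.
\]
Then \eqref{Phi0} follows from
\begin{equation}\label{last}
(\epsilon+D)\,Q\le\zeta\,(1+\epsilon x)\,.
\end{equation}

\emph{Step 3: Polynomial bounds on $Q$ and $D$.} We claim that
\begin{equation}\label{QD}
\begin{aligned}
Q&\le Q_1:=1.32+0.75x-0.72x^2\,,\\
D&\le D_1:=-0.05+0.21x+0.085x^3\,.
\end{aligned}
\end{equation}
Let $w=M/S$, so that $11w^2=36-25x^2$ and $1\le w<1.9$. The identity
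\[
(2w+3)(0.33+0.7w^2)-5w^2=(w-1.25)^2(1.4w+0.6)+0.0525-0.0275w
\]
shows that $x\lambda=5w^2/(2w+3)\le0.33+0.7w^2$. Moreover $\lambda\ge M\ge(3S-1)/2$, the latter because $45S^2+66S\ge111$. Hence
\[
Q=\frac{x\lambda}2+\frac{3x}4+\frac x{8\lambda+4}\le0.165+\frac{0.35}{11}(36-25x^2)+\frac{3x}4+\frac{x^2}{12}\le Q_1\,.
\]
Next, $(w+1)^{-1}\ge\frac4{25}(4-w)$ and $w\le\frac13w^2+\frac34$ imply
\[
w-1=\frac{25(1-x^2)}{11(w+1)}\ge(1-x^2)\,\frac{285+100x^2}{363}\ge(1-x^2)(0.785+0.275x^2)\,.
\]
It follows that
\[
xD=0.5374-0.3084\,w\le-0.013+0.158x^2+0.085x^4\le xD_1\,,
\]
where we used $0.013-0.05x+0.052x^2>0$. This proves \eqref{QD}.

\emph{Step 4: Conclusion.} We may assume that $\epsilon+D>0$, since otherwise \eqref{last} is trivial. The left side of \eqref{last} is then at most $(\epsilon+D_1)Q_1$. On the right side we use $\zeta\ge\frac12+\frac56\epsilon^2$, which is equivalent to $3-41\epsilon^2+180\epsilon^4\ge0$ and hence true. We also apply \eqref{cube} to $\epsilon^3$, with $x_0=2/5$. This gives
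\[
\zeta(1+\epsilon x)-(\epsilon+D_1)Q_1\ge\left(\tfrac12-D_1Q_1\right)-\left(Q_1-\tfrac{11}{30}x\right)\epsilon+\left(\tfrac56+\tfrac23x\right)\epsilon^2 .
\]
The right side is non-negative for all $\epsilon$ if
\[
\Delta:=(10+8x)\left(\tfrac12-D_1Q_1\right)-3\left(Q_1-\tfrac{11}{30}x\right)^2\ge0\,.
\]
Expanding, and rounding each coefficient down, we find
\[
\Delta\ge0.43-0.91x+1.40x^2+0.49x^3-1.89x^4+0.10x^5+0.48x^6 .
\]
Finally we use $x^6\ge2x^4-x^2$ and $x^5\ge2x^4-x^3$, and then $x^4\le x^3\le x^2$, to obtain
\[
\Delta\ge0.43-0.91x+0.92x^2+0.39x^3-0.73x^4\ge0.43-0.91x+0.58x^2>0\,.
\]
This proves \eqref{last}, and with it (ii).\hfill\qed

\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

Let $c_3$ be the largest constant such that
\begin{equation}\label{c3}
\int\sqrt{\nu^2+(1-a^2)s^2}\,|g(s)|^2\,ds+X_{a,\nu}(g)\ge c_3\,\nu\,\|g\|_2^2
\end{equation}
for all $g$. By scaling it does not depend on $\nu$. For $\nu^2=b\mu$, the left side multiplied by $2\pi^2b$ is the analogue of $T_\mu$ for the $2+1$ system at zero total momentum. The argument for Corollary~\ref{cor} therefore gives $E_3=E_2/c_3^2$.

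It is shown in \cite[Thm.~2.1(ii)]{BMO} that $E_3\ge E_2/(1-\Lambda_3(m)^2)$ for $m>m^*$, where $\Lambda_3$ is the decreasing function
\[
\Lambda_3(m)=\frac2\pi(m+1)^2\left(\frac1{\sqrt{m(m+2)}}-\arcsin\frac1{m+1}\right).
\]
In other words, $c_3\ge\sqrt{1-\Lambda_3(m)^2}$. We have $\Lambda_3(1/13.5)<0.995$ and $\Lambda_3(1/7)<0.62$. Treating $m\le1/7$ and $m\ge1/7$ separately, we conclude that
\begin{equation}\label{c3low}
c_3\ge2m/3\qquad\text{for }\ 1/13.5\le m\le1\,.
\end{equation}

Now let $\psi$ have odd parity. Since $\psi$ determines $\xi$, the functions $f=f_K$ in \eqref{fiber} satisfy $f(-p,-k)=-f(p,k)$. As before we may take them to be bounded and of compact support, and scale to $\kappa=1$. In \eqref{t3} we can then replace $f(-P,u')$ by $-f(P,u')$. The kernel is positive definite in $(u,u')$, so $t_3(f)\ge0$.

Next we apply \eqref{c3} at fixed $k$, with $\nu^2=2+2ak^2/(1+a)$. Since $\sqrt2\le\nu\le S$,
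\[
t_0(f)+t_1(f)\ge c_3\int\left(\sqrt2+\frac a{1+a}\,\frac{k^2}S\right)|f|^2\,dp\,dk\,.
\]
For $t_2$ we use Lemma~\ref{lem:main} with $c=b$, $v=bp/(1+b)$ and $\gamma=|v|$, so that $s-v=k$. Here $R\le1/(3S^3)$ and $(1-b^2)(s^2+v^2)\le S^2$, and hence
\[
t_2(f)\ge-\frac b{3(1-b^2)}\int\frac{k^2}S\,|f|^2\,dp\,dk\,.
\]
By \eqref{c3low},
\[
\frac{b(1+a)}{3a(1-b^2)}=\frac{m(1+m)(2+m)}{3(1+2m)}\le\frac{2m}3\le c_3\,,
\]
so that $t^a(f)\ge\sqrt2\,c_3\|f\|_2^2$. By \eqref{fiber}, $T_\mu(\xi)\ge2\pi^2b^{3/2}c_3\sqrt\mu\,\|\xi\|_2^2$. Choosing $\mu=-E_3$ in \eqref{F} completes the proof.\hfill\qed

\begin{thebibliography}{11}

\bibitem{BMO}
S.~Becker, A.~Michelangeli, A.~Ottolini,
\emph{Spectral analysis of the $2+1$ fermionic trimer with contact interactions},
Math. Phys. Anal. Geom. \textbf{21}, 35 (2018); arXiv:1712.10209.

\bibitem{CDFMT}
M.~Correggi, G.~Dell'Antonio, D.~Finco, A.~Michelangeli, A.~Teta,
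\emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions},
Rev. Math. Phys. \textbf{24}, 1250017 (2012).

\bibitem{DFT}
G.~F.~Dell'Antonio, R.~Figari, A.~Teta,
\emph{Hamiltonians for systems of $N$ particles interacting through point interactions},
Ann. Inst. Henri Poincar\'e \textbf{60}, 253--290 (1994).

\bibitem{EC}
S.~Endo, Y.~Castin,
\emph{Absence of a four-body Efimov effect in the $2+2$ fermionic problem},
Phys. Rev. A \textbf{92}, 053624 (2015).

\bibitem{FT}
D.~Finco, A.~Teta,
\emph{Remarks on the Hamiltonian for the fermionic unitary gas model},
Rep. Math. Phys. \textbf{69}, 131--159 (2012).

\bibitem{Goto}
Y.~Goto,
\emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions},
preprint, arXiv:2612.22150.

\bibitem{KM}
O.~I.~Kartavtsev, A.~V.~Malykh,
\emph{Low-energy three-body dynamics in binary quantum gases},
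J. Phys. B \textbf{40}, 1429 (2007).

\bibitem{MKSP}
B.~Marcelis, S.~J.~J.~M.~F.~Kokkelmans, G.~V.~Shlyapnikov, D.~S.~Petrov,
\emph{Collisional properties of weakly bound heteronuclear dimers},
Phys. Rev. A \textbf{77}, 032707 (2008).

\bibitem{MS1}
T.~Moser, R.~Seiringer,
\emph{Stability of a fermionic $N+1$ particle system with point interactions},
Commun. Math. Phys. \textbf{356}, 329--355 (2017).

\bibitem{MS2}
T.~Moser, R.~Seiringer,
\emph{Stability of the $2+2$ fermionic system with point interactions},
Math. Phys. Anal. Geom. \textbf{21}, 19 (2018).

\bibitem{Richard}
J.-M.~Richard,
\emph{Stability of the hydrogen molecule and related issues},
preprint, arXiv:2606.31622.

\end{thebibliography}

\end{document}
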